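\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ic}{ic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Enumerating \tpt-free posets by the number of interval lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interval count of a \tpt-free poset is the least number of different
lengths needed to represent it by intervals. Posets of interval count one are
counted by the Catalan numbers, and all \tpt-free posets by the Fishburn
numbers. We determine the growth of the classes in between. We give a
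bijection between \tpt-free posets with prescribed lengths and heaps of pieces,
and derive a generating function valid for any finite list of real lengths.
For every fixed $k$, we show that posets of interval count at most $k$ have the
same growth constant as pyramids of edges of the lattice $\ZZ^k$. When
$k\to\infty$ and $k=o(n)$, the number of such posets on $n$ elements is
$((c+o(1))k)^n$, where $1/c=\max_{y>0}y(2-e^y)$. Both asymptotic results also
hold for interval graphs. Finally, we prove that almost all \tpt-free posets on
$n$ elements need more than $n/30$ lengths.
\end{abstract}

\maketitle

\section{Introduction}

A finite poset is \tpt-free precisely when it can be represented by intervals
on a line \cite{Fishburn}. Bousquet-M\'elou, Claesson, Dukes and Kitaev
\cite{BCDK} enumerated these posets by means of ascent sequences. Dukes,
Kitaev, Remmel and Steingr\'{\i}msson \cite{DKRS} refined the enumeration
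according to levels and indistinguishable elements. Those statistics can be
read off from the down-sets and up-sets of the poset.

Here we treat a classical statistic of a different kind, the number of lengths
that a representation must use. It is defined by a minimum over all
representations, and it depends on linear inequalities between the lengths.
Our central observation is that the leftmost representation with given lengths
is a heap of pieces. This turns the geometric problem into a problem about heaps
on a lattice whose dimension is the number of lengths.

As in \cite{BCDK,DKRS}, posets are counted up to isomorphism, and so are graphs.
We first describe the two families of objects involved.

\subsection{\tpt-free posets and their interval count}

A \emph{representation} of a poset $P$ assigns to each element a closed real
interval of positive length, in such a way that $u<v$ if and only if the
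interval of $u$ lies entirely to the left of that of $v$. The \emph{interval
count} $\ic(P)$ is the least number of different lengths in a representation
of $P$. The interval count of an interval graph is defined in the same way.
The study of this parameter goes back to a question of Graham; see
\cite{LAP,Fishburn} and the survey \cite{COS}.

Let $p_n$ be the number of \tpt-free posets on $n$ elements, and let
$p_n^{(k)}$ be the number with interval count at most $k$. Let $g_n^{(k)}$ be
the number of interval graphs on $n$ vertices with interval count at most $k$.
Taking incomparability graphs shows that $g_n^{(k)}\le p_n^{(k)}$.

Let $\ell=(\ell_1,\dots,\ell_k)$ be a list of positive reals, not necessarily
distinct. An \emph{$\ell$-poset} is a poset whose elements are colored from
$\{1,\dots,k\}$, and which has a representation in which every element of color
$i$ has length $\ell_i$. We write $\ell(u)$ for the length prescribed for the
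element $u$. Let $f_n(\ell)$ be the number of $\ell$-posets on $n$ elements, up
to color-preserving isomorphism, and put
\[
F_\ell(t)=\sum_{n\ge0}f_n(\ell)\,t^n .
\]

Following \cite{DKRS}, we call two elements \emph{indistinguishable} if their
strict down-sets agree and their strict up-sets agree. In a \tpt-free poset the
strict down-sets form a chain under inclusion, as do the strict up-sets. An
automorphism therefore only permutes indistinguishable elements; see also
\cite{Claesson}.

\subsection{Heaps of edges}

Let $\Gamma$ be a directed multigraph without loops. Its edges are called
\emph{pieces}. Two pieces \emph{conflict} if they are equal, or if the head of
one is the tail of the other. A \emph{heap} on $\Gamma$ is a finite set of pairs
$(\pi,h)$, called its \emph{members}, where $\pi$ is a piece and the
\emph{height} $h$ is a positive integer, subject to two conditions:
\begin{enumerate}
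\item[(H1)] distinct members of the same height do not conflict;
\item[(H2)] each member of height $h>1$ conflicts with a member of height $h-1$.
\end{enumerate}
The size $|H|$ of a heap is its number of members. A \emph{pyramid} is a heap
with exactly one member of height $1$, called its \emph{base}.

These are the heaps of Viennot \cite{Viennot}, written in the normal form of
Cartier and Foata \cite{CF}. The members of a heap are partially ordered by the
transitive closure of the relation ``conflicts with and is lower than''. To
\emph{drop} a piece on a heap is to add it at the least height that exceeds the
heights of all members conflicting with it. A heap is rebuilt by dropping its
pieces in any order compatible with its partial order. The \emph{product} $HH'$
is obtained by dropping the pieces of $H'$ on $H$ in such an order.

We use three graphs:
\begin{itemize}
\item $\Gamma_\ell$ has vertex set $\RR$, and an edge of color $i$ from $a$ to
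$a+\ell_i$ for each $a$ and $i$. We identify this edge with the colored interval
$[a,a+\ell_i]$.
\item $\ZZ^k$ has an edge of color $i$ from $w$ to $w+\mathbf e_i$ for each $w$
and $i$, where $\mathbf e_i$ is the $i$th unit vector.
\item $T_k$ is the tree in which every vertex has one incoming and one outgoing
edge of each of the $k$ colors.
\end{itemize}
A heap on $\Gamma_\ell$ is \emph{grounded} if all its pieces lie in $[0,\infty)$
and all its pieces of height $1$ start at $0$. We let $b_n(k)$ be the number of
pyramids of size $n$ on $\ZZ^k$ with a given edge as base. By symmetry, this
number does not depend on the edge.

\subsection{Enumerative results}

Posets of interval count one are the semiorders, and $p_n^{(1)}$ is the $n$th
Catalan number \cite{WF}. At the other extreme, the generating function in
\cite{BCDK} and a theorem of Zagier \cite{Zagier} give
\begin{equation}\label{eq:zagier}
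p_n\sim C\sqrt n\;n!\,(6/\pi^2)^n
\end{equation}
for a constant $C>0$.

Much less is known in between. An encoding of Klav\'{\i}k, Otachi and \v Sejnoha
\cite{KOS} for interval graphs without $k+1$ nested intervals gives an upper
bound of the form $(O(k^2))^n$ for $g_n^{(k)}$. We know of no earlier
determination of the growth constant for any $k\ge2$.

The closest earlier work is that of Stanley \cite{Stanley}. He counted labeled
posets in which each element has its own prescribed length, viewing them as
regions of a hyperplane arrangement. For generic lengths he showed that the count
does not depend on the lengths, and expressed it through the equation
$y(2-e^{xy})=1$. Our constant $c$ comes from the same equation. Related labeled
counts were obtained by Athanasiadis \cite{Ath} and by Postnikov and Stanley
\cite{PS}. In our problem the posets are unlabeled, the lengths are repeated, and
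neither the lengths nor their assignment to elements is given.

\subsection{Statements of main results}

Our first result is an exact enumeration for prescribed lengths.

\begin{theorem}\label{thm:exact}
For every $\ell$, there is a bijection between $\ell$-posets on $n$ elements and
grounded heaps of size $n$ on $\Gamma_\ell$. Moreover,
\begin{equation}\label{eq:exp}
F_\ell(t)=\exp\sum_{n\ge1}h_n(\ell)\frac{t^n}{n},
\end{equation}
where $h_n(\ell)$ is the number of pyramids of size $n$ on $\Gamma_\ell$ up to
translation. If the $\ell_i$ are linearly independent over $\QQ$, then
$h_n(\ell)=k\,b_n(k)$.
\end{theorem}

We then let the lengths vary and forget the colors.

\begin{theorem}\label{thm:fixed}
For each $k\ge1$, the following limits exist and are equal:
\[
\gamma_k=\lim_{n\to\infty}\bigl(p_n^{(k)}\bigr)^{1/n}
=\lim_{n\to\infty}\bigl(g_n^{(k)}\bigr)^{1/n}
=\lim_{n\to\infty}b_n(k)^{1/n}.
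\]
They satisfy
\begin{equation}\label{eq:gamma}
\max_{0<y<1}\,y\bigl(2-y-(1-y)^{1-k}\bigr)\;\le\;\frac1{\gamma_k}\;\le\;
1-(3/4)^{1/k}.
\end{equation}
\end{theorem}

For $k=1$ both bounds give $\gamma_1=4$. For $k=2$ they give
$7.46<\gamma_2<9.1$. When the number of lengths grows, the answer becomes
explicit. Define
\[
c=\Bigl(\max_{y>0}\,y(2-e^y)\Bigr)^{-1}=4.8928\ldots .
\]

\begin{theorem}\label{thm:large}
For all $1\le k\le n$,
\begin{equation}\label{eq:uniform}
p_n^{(k)}\le k\,(ck)^n\,(en/k)^{2k}.
\end{equation}
If $k\to\infty$ and $k=o(n)$, then both $p_n^{(k)}$ and $g_n^{(k)}$ are
$\bigl((c+o(1))\,k\bigr)^n$. Also, $\gamma_k\sim ck$ as $k\to\infty$.
\end{theorem}

Thus the base of the exponential is linear in $k$ rather than quadratic. As a
consequence we show that the interval count of a typical \tpt-free poset is
linear in its size (Theorem~\ref{thm:typical}).

We do not obtain an exact formula for $p_n^{(k)}$, nor a closed form for
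$\gamma_k$ when $k\ge2$.

\subsection{Outline of the paper}

Section~\ref{sec:bij} gives the bijection, and Section~\ref{sec:gf} derives the
generating function $F_\ell$. In Section~\ref{sec:tree} we count pyramids on
$T_k$ and compare them with pyramids on $\ZZ^k$. Theorems~\ref{thm:fixed}
and~\ref{thm:large} are proved in Section~\ref{sec:count}.
Section~\ref{sec:typical} treats typical posets.

\section{\tpt-free posets and heaps}\label{sec:bij}

Throughout this section $\ell$ is fixed. A \emph{configuration} is a finite
family of colored intervals with the prescribed lengths, in which no left
endpoint equals a right endpoint and no two intervals of the same color
coincide. Give the label $(i,j)$ to the $j$th interval from the left among those
of color $i$. The resulting poset on the labels is the \emph{type} of the
configuration.

\begin{lemma}\label{lem:type}
Forgetting the second coordinate of each label is a bijection from types to
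$\ell$-posets.
\end{lemma}

\begin{proof}
Take a representation of an $\ell$-poset. Multiply all left endpoints by a
number slightly less than $1$, keeping the lengths. Intervals that touched now
overlap, and the poset is unchanged. A further small perturbation separates
coinciding intervals. Hence the map is onto.

Suppose $u$ and $v$ have the same color and $u$ starts to the left of $v$. Then
the strict down-set of $u$ is contained in that of $v$, and the strict up-set of
$u$ contains that of $v$. So the poset determines which of $u$ and $v$ starts
first, unless they are indistinguishable. An isomorphism between the colored
posets of two configurations can therefore be made to preserve labels, by
permuting indistinguishable elements of the same color. Hence the map is
injective.
\end{proof}

\subsection{Constructing posets from heaps}

Let $H$ be a grounded heap. Shift each piece of height $h$ to the right by
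$h\eta$, where $\eta>0$ is small. By (H1) the result is a configuration, and its
type is the same for all sufficiently small $\eta$. We call this type $\Phi(H)$.

Explicitly, if the member $v$ has left endpoint $a_v$ and height $h_v$, then
\begin{equation}\label{eq:order}
u<v\ \text{ in }\Phi(H)\iff (a_u+\ell(u),\,h_u)<(a_v,\,h_v).
\end{equation}
Here and below, pairs are compared lexicographically.

\begin{example}
Let $\ell=(1,2)$, and let $H$ have the pieces
\[
[0,1],\quad[1,2],\quad[2,3],\quad[0,2]
\]
at heights $1,2,3,4$, respectively. After the shift, the three unit intervals
are pairwise disjoint. The fourth interval becomes $[4\eta,2+4\eta]$ and meets
all of them. Thus $\Phi(H)$ is the poset $\mathbf{3+1}$, with its isolated
element colored $2$.
\end{example}

\subsection{Constructing heaps from posets}

To invert $\Phi$, we push all intervals as far to the left as possible. Least
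representations computed by longest paths are a known tool; see Pirlot
\cite{Pirlot} for semiorders. What we need here is that the infinitesimal parts
of such a representation are the heights of a heap.

Fix a type, and write $x_v$ for the left endpoint of the interval labeled $v$.
The configurations of this type are exactly the solutions of the following
inequalities, in which $u\ne v$:
\begin{enumerate}
\item[(a)] $x_v>x_u+\ell(u)$ whenever $u<v$;
\item[(b)] $x_v>x_u-\ell(v)$ whenever $v\not<u$;
\item[(c)] $x_v>x_u$ whenever $u=(i,j)$ and $v=(i,j')$ with $j<j'$.
\end{enumerate}
For each inequality $x_v>x_u+d$, draw an arc of weight $d$ from $u$ to $v$. The
system has a solution, so every directed cycle has negative total weight.

The \emph{value} of a directed walk is the pair consisting of its total weight
and its number of vertices. Let $(a_v,h_v)$ be the largest value of a walk ending
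at $v$. It exists, because deleting a cycle from a walk increases its weight. We
have
\begin{equation}\label{eq:ineq}
(a_v,h_v)\ge(0,1),\qquad (a_v,h_v)\ge(a_u+d,\,h_u+1)
\end{equation}
for every arc of weight $d$ from $u$ to $v$. For each $v$, at least one of these
inequalities is an equality.

Let $\Psi$ send the type to the collection of pieces $[a_v,a_v+\ell(v)]$, each
with the color of $v$ and the height $h_v$.

\begin{proposition}\label{prop:bij}
The maps $\Phi$ and $\Psi$ are mutually inverse bijections between grounded heaps
of size $n$ and types with $n$ elements.
\end{proposition}

\begin{proof}
We first check that $\Psi$ produces a grounded heap. Suppose the pieces of two
elements $u\ne v$ conflict. If the pieces are equal, then an arc of kind (c) and
\eqref{eq:ineq} give $h_u\ne h_v$. Otherwise, say, $a_v=a_u+\ell(u)$. If $u<v$,
an arc of kind (a) gives $h_v>h_u$. If $u\not<v$, an arc of kind (b) from $v$ to
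$u$ gives $h_u>h_v$. So the $n$ members are distinct, and (H1) holds.

If $h_v>1$, then \eqref{eq:ineq} is an equality for some arc from an element $u$
to $v$. For each kind of arc, this says that the two pieces conflict and that
$h_u=h_v-1$. This is (H2). Finally, $a_v\ge0$ for all $v$, and $h_v=1$ forces
$a_v=0$. So the heap is grounded.

By \eqref{eq:ineq}, the numbers $x_v=a_v+h_v\eta$ satisfy (a)--(c) for small
$\eta>0$. Hence $\Phi\circ\Psi$ is the identity.

Conversely, let $H$ be a grounded heap whose members have left endpoints $a_v$
and heights $h_v$, and draw the arcs of $\Phi(H)$. The numbers $a_v+h_v\eta$ are
positive and satisfy (a)--(c) for all small $\eta>0$. So \eqref{eq:ineq} holds,
and no walk ending at $v$ has value greater than $(a_v,h_v)$.

If $h_v>1$, use (H2) to choose a member $u$ of height $h_v-1$ that conflicts with
$v$. There are three cases:
\begin{itemize}
\item The pieces are equal. Then there is an arc of kind (c) from $u$ to $v$.
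\item $a_v=a_u+\ell(u)$. Then $u<v$ by \eqref{eq:order}, giving an arc of kind
(a).
\item $a_u=a_v+\ell(v)$. Then $v\not<u$ by \eqref{eq:order}, giving an arc of
kind (b).
\end{itemize}
In each case the arc goes from $u$ to $v$ and has weight $a_v-a_u$. Repeating
this step, we reach a member of height $1$, which starts at $0$. We obtain a walk
ending at $v$ with value $(a_v,h_v)$. Hence $\Psi(\Phi(H))=H$.
\end{proof}

For $k=1$, grounded heaps are the half-pyramids of dimers, a familiar Catalan
family \cite{BMR}.

\section{Enumerating posets with prescribed lengths}\label{sec:gf}

For a finite set $X$ of pieces, let $I_X(t)=\sum_S(-t)^{|S|}$, where the sum is
over the subsets $S\subseteq X$ containing no two distinct conflicting pieces. We
use two standard identities \cite{CF,Viennot}. If $Y\subseteq X$, then the heaps
with pieces in $X$ whose pieces of height $1$ all lie in $Y$ have generating
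function
\begin{equation}\label{eq:inversion}
I_{X\setminus Y}(t)\,/\,I_X(t).
\end{equation}
Also, summing over all pyramids $H$ with pieces in $X$,
\begin{equation}\label{eq:log}
-\log I_X(t)=\sum_H\frac{t^{|H|}}{|H|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The bijection is given by Lemma~\ref{lem:type} and Proposition~\ref{prop:bij}.

Fix $N\ge1$. Let $X$ be the finite set of pieces of $\Gamma_\ell$ that lie in
$[0,\infty)$ and have an endpoint within distance $N$ of $0$ in the underlying
undirected graph. Let $Y$ consist of the $k$ pieces starting at $0$. Up to degree
$N$, the series $F_\ell$ agrees with \eqref{eq:inversion}.

By \eqref{eq:log}, up to the same degree, $\log F_\ell$ is the sum of
$t^{|H|}/|H|$ over the pyramids that lie in $[0,\infty)$ and use a piece of $Y$.
These are the pyramids whose leftmost endpoint is $0$. There is exactly one in
each translation class, which proves \eqref{eq:exp}.

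If the $\ell_i$ are linearly independent over $\QQ$, then every component of
$\Gamma_\ell$ is isomorphic to $\ZZ^k$. The base of a pyramid has one of $k$
colors, so $h_n(\ell)=k\,b_n(k)$.
\end{proof}

\begin{corollary}\label{cor:alg}
The series $F_\ell$ depends only on the set of integer linear relations among
$\ell_1,\dots,\ell_k$. If the $\ell_i$ are rational, then $F_\ell$ is algebraic.
\end{corollary}

\begin{proof}
Each component of $\Gamma_\ell$ is the quotient of $\ZZ^k$ by the group of these
relations. So the first statement follows from \eqref{eq:exp}.

For the second, scale the lengths to be integers. Let $I_N$ be the polynomial
$I_X$ for the set of pieces starting at $0,1,\dots,N-1$. By \eqref{eq:inversion},
$I_{N-1}/I_N\to F_\ell$ as formal power series.

Scan the integers from right to left, and call an integer \emph{vacant} if no
piece of $S$ starts there. In $I_N$, a vacant integer has weight $1$. A nonvacant
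integer $a$ has total weight $(1-t)^j-1$, where $j$ is the number of colors $i$
for which $a+\ell_i$ is vacant. So $I_N$ is computed by a finite transfer matrix
$A$ over $\ZZ[t]$, and it satisfies the linear recurrence given by the
characteristic polynomial of $A$. Dividing the recurrence by $I_N$ and letting
$N\to\infty$ gives $\det(1-F_\ell A)=0$.
\end{proof}

\begin{example}\label{ex:equal}
Let $\ell=(1,\dots,1)$ and $\tau=1-(1-t)^k$. Then $I_N=I_{N-1}-\tau I_{N-2}$, so
$F_\ell=1+\tau F_\ell^2$. This equation has no real solution when $\tau>1/4$.
Hence the radius of convergence of $F_\ell$ is at most $1-(3/4)^{1/k}$.
\end{example}

\begin{example}
For $\ell=(1,2)$ the transfer matrix has four states, and $F=F_\ell$ satisfies
\[
F=1+tF^2+(t-2t^2)F^3-(t^2-t^3)F^4 .
\]
Its expansion begins $1+2t+7t^2+32t^3+\cdots$.
\end{example}

The substitution used in \cite{DKRS} applies to this setting as well. Every
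$\ell$-poset arises uniquely by duplicating elements in one that has no two
indistinguishable elements of the same color. The latter are therefore counted
by $F_\ell(x/(1+x))$.

\section{Enumeration of pyramids on a tree}\label{sec:tree}

There are color-preserving covering maps from $T_k$ onto $\ZZ^k$, and from
$\ZZ^k$ onto each component of $\Gamma_\ell$.

\begin{lemma}\label{lem:lift}
Let $\Gamma'\to\Gamma$ be one of these maps, and let the edge $\pi'$ lie over the
edge $\pi$. Every pyramid on $\Gamma$ with base $\pi$ is the image, with heights
preserved, of a pyramid of the same size on $\Gamma'$ with base $\pi'$.
\end{lemma}

\begin{proof}
Lift the members in order of height. For a member of height $h>1$, choose a
conflicting member of height $h-1$, and lift the former so that it conflicts with
the lift of the latter. Then (H2) holds. Condition (H1) holds because conflicting
pieces have conflicting images.
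\end{proof}

Call a pyramid \emph{forward} if its base piece occurs only once, and all its
pieces of height $2$ start at the head of the base. Any lift of a forward pyramid
is forward. On $T_k$, the other pieces of a forward pyramid with base $\pi$ all
lie in the component of $T_k-\pi$ containing the head of $\pi$.

Let $q_n(k)$ be the number of forward pyramids of size $n$ on $T_k$ with a given
base, and put $Q=\sum_{n\ge1}q_n(k)t^n$.

\begin{proposition}\label{prop:tree}
We have $Q=t\,\varphi_k(Q)$, where
\[
\varphi_k(y)=\frac1{2-y-(1-y)^{1-k}}.
\]
\end{proposition}

\begin{proof}
Let $v$ be the head of the base $\pi$. Let $X_N$ be the set of edges in the first
$N$ generations of the component of $T_k-\pi$ rooted at $v$. Let $Y$ be the set
of edges of $X_N$ leaving $v$, and put $Q_N=t\,I_{X_N\setminus Y}/I_{X_N}$. By
\eqref{eq:inversion}, $Q_N\to Q$. Reversing all edges shows that the same series
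$Q_N$ arises at the tail of $\pi$.

For $N\ge1$, the set $X_N$ has $k-1$ edges entering $v$ and $k$ edges leaving
$v$. Beyond each of them is a branch of $N-1$ generations. Let $\Pi$ be the
product of the polynomials $I$ of these $2k-1$ branches.

A set without conflicts cannot contain both an edge entering $v$ and an edge
leaving $v$. Each edge at $v$ that it does contain multiplies the contribution of
the corresponding branch by $-Q_{N-1}$. Therefore
\begin{align*}
I_{X_N}&=\Pi\cdot\bigl((1-Q_{N-1})^{k-1}+(1-Q_{N-1})^{k}-1\bigr),\\
I_{X_N\setminus Y}&=\Pi\cdot(1-Q_{N-1})^{k-1}.
\end{align*}
Hence $Q_N=t\,\varphi_k(Q_{N-1})$, and we let $N\to\infty$.
\end{proof}

The series $\varphi_k$ has nonnegative coefficients, and it converges at each
$y\in(0,1)$ where its denominator is positive. For such $y$, Lagrange inversion
gives
\begin{equation}\label{eq:lagrange}
q_{n+1}(k)=\frac1{n+1}[z^n]\,\varphi_k(z)^{n+1}
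\le\frac{\varphi_k(y)}{n+1}\Bigl(\frac{\varphi_k(y)}{y}\Bigr)^{n}.
\end{equation}

\begin{lemma}\label{lem:ck}
For all $n,k\ge1$ we have $q_{n+1}(k)\le(ck)^n$.
\end{lemma}

\begin{proof}
The maximum defining $c$ is attained at the solution $y_0=0.3748\ldots$ of
$(1+y_0)e^{y_0}=2$, and $e^{y_0}=1.4547\ldots$. Take $y=1-e^{-y_0/k}$. Then
\[
1/\varphi_k(y)=(2-e^{y_0})+y(e^{y_0}-1)\ge(2-e^{y_0})(1+0.8y).
\]
In particular, $\varphi_k(y)<2$. Since $1/(1-y)\le e^{y_0}<1.6$, we also have
\[
\frac{y_0}k=-\log(1-y)\le y+\frac{y^2}{2(1-y)}\le y(1+0.8y).
\]
Hence $y/\varphi_k(y)\ge y_0(2-e^{y_0})/k=1/(ck)$, and \eqref{eq:lagrange}
gives the result.
\end{proof}

When $k$ is large, small pyramids rarely distinguish the lattice from the tree.
Define
\[
w_s=\frac1s\,[z^{s-1}]\,(2-e^z)^{-s}.
\]
These are the coefficients of the series $W$ satisfying $W=t/(2-e^W)$. Its radius
of convergence is $\max_{y>0}y(2-e^y)$, by \cite[Proposition~IV.5]{FS}. Thus
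\begin{equation}\label{eq:w}
\limsup_{s\to\infty}w_s^{1/s}=c .
\end{equation}

\begin{lemma}\label{lem:small}
For fixed $s\ge2$ and $k\to\infty$, we have $b_s(k)\ge(w_s-o(1))\,k^{s-1}$.
\end{lemma}

\begin{proof}
As $k\to\infty$, the series $\varphi_k(z/k)$ tends coefficientwise to
$1/(2-e^z)$. So $q_s(k)/k^{s-1}\to w_s$, by the equality in \eqref{eq:lagrange}.

Among the pyramids counted by $q_s(k)$, at most
$\binom{k-1}{s-2}q_s(s-1)=O(k^{s-2})$ use fewer than $s$ colors. In each of the
others, the pieces form a subtree of $T_k$ whose edges have distinct colors. The
covering map to $\ZZ^k$ is injective on the vertices of such a subtree, so it
creates no new conflicts. The image is therefore a pyramid on $\ZZ^k$. Its pieces
form a tree, which has a unique lift through the given base. Hence distinct
pyramids have distinct images.
\end{proof}

\section{Enumeration of posets and graphs by interval count}\label{sec:count}

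Two things separate $p_n^{(k)}$ from $f_n(\ell)$. The lengths may vary, and one
poset may have many admissible colorings. We deal with these in turn.

\subsection{Letting the lengths vary}

We count sign patterns, in the manner of Alon and Scheinerman \cite{AS}. The
heap is fixed first, so that only $k$ real parameters remain.

\begin{proposition}\label{prop:upper}
Let $1\le k\le n$. The number of colored posets on $n$ elements that are
$\ell$-posets for some $\ell\in\RR_{>0}^k$ is at most
\[
\min\bigl(b_{n+1}(k),\,q_{n+1}(k)\bigr)\cdot(en^2/k)^k .
\]
\end{proposition}

\begin{proof}
Let $P$ be such a colored poset. The type of a configuration is unchanged by a
small change of lengths. So $P$ is an $\ell$-poset for some $\ell$ whose entries
are linearly independent over $\QQ$. Identify the component of $0$ in
$\Gamma_\ell$ with $\ZZ^k$. The grounded heap of $P$ becomes a heap $H$ on
$\ZZ^k$.

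The edge $\pi$ from $-\mathbf e_1$ to $0$ does not occur in $H$, because it
corresponds to an interval with negative left endpoint. Raise all heights by one
and insert $\pi$ at height $1$. This gives a forward pyramid of size $n+1$, from
which $H$ can be recovered. By Lemma~\ref{lem:lift}, there are at most
$\min(b_{n+1}(k),q_{n+1}(k))$ possibilities for $H$.

Now fix $H$. By \eqref{eq:order}, the relation between two members is decided by
the sign of the inner product of $\ell$ with the vector from the head of one to
the tail of the other. If this vector is zero, the relation is decided by the
heights. If it is nonzero, then so is the inner product. Thus $P$ is determined
by $H$ and by the region containing $\ell$ in an arrangement of at most $n^2$
hyperplanes in $\RR^k$. The number of regions is at most
$\sum_{i\le k}\binom{n^2}{i}\le(en^2/k)^k$.
\end{proof}

\subsection{Forgetting the colors}

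We first produce many heaps inside a bounded part of the line.

\begin{lemma}\label{lem:many}
Let $\ell_1,\dots,\ell_k\in(1,2)$ be linearly independent over $\QQ$, and let
$r,s\ge1$. There are at least $\bigl(k\,b_s(k)/(es)\bigr)^r$ grounded heaps of
size $(r+2)s$ on $\Gamma_\ell$ whose pieces lie in $[0,6s]$.
\end{lemma}

\begin{proof}
Let $v=2s\ell_1$. Let $H_0$ be the heap obtained by dropping the pieces
$[j\ell_1,(j+1)\ell_1]$ for $j=0,\dots,2s-1$, in this order. Choose pyramids
$H_1,\dots,H_r$ of size $s$, where the base of $H_j$ starts at $v$ for odd $j$ and
ends at $v$ for even $j$. There are $(k\,b_s(k))^r$ choices. All pieces of these
pyramids lie in $[v-2s,v+2s]\subseteq[0,6s]$.

The base of $H_1$ conflicts with the last piece of $H_0$, and the bases of $H_j$
and $H_{j+1}$ conflict for $j\ge1$. So the product $H_0H_1\cdots H_r$ is a
grounded heap, in which the bases of $H_1,\dots,H_r$ form a chain.

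In the partial order of the product, the members weakly above the base of $H_j$
are exactly those coming from $H_j,\dots,H_r$. Hence the product, together with
the set of these $r$ bases, determines the factors. Each product thus arises at
most $\binom{rs}{r}\le(es)^r$ times.
\end{proof}

Next we add a few intervals that act as rulers, so that colors can be read off
from the graph. If the rulers all had one fixed color, we would lose a factor $k$
for each of their intervals. To avoid this, we let their colors vary too, and we
measure each ruler by a coarser one.

\begin{proposition}\label{prop:lower}
Fix $s\ge1$. If $n\to\infty$ and $1\le k=o(n)$, then
\[
g_n^{(k)}\ge k^n\Bigl(\frac{b_s(k)}{es\,k^{s-1}}\Bigr)^{n/s}e^{-o(n)} .
\]
\end{proposition}

\begin{proof}
Implied constants may depend on $s$. Choose $\ell_1<\dots<\ell_k$ in $(1,2)$,
linearly independent over $\QQ$, with consecutive differences greater than
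$1/(2k)$.

\emph{The rulers.} Let $J=\lceil\log_2k\rceil$. For $0\le j\le J$, put
$\theta_j=2^j/(8k)$, so that $\theta_j\le1/4$. Ruler $j$ has two intervals for
each point
\[
z\in\theta_j\ZZ\cap[-3j-1,\;7s+3j+1].
\]
One is an \emph{opening} interval, with left endpoint $z$. The other is a
\emph{closing} interval, with right endpoint $z$. Each receives an arbitrary
color congruent to $1$ modulo $2^{j+1}$, together with the corresponding length.
There are at least $k/2^{j+1}$ such colors, and for $j=J$ the only one is $1$.

Let $M_j$ be the number of intervals in ruler $j$, and let $M=\sum_jM_j$. Then
$M_j=\Theta((j+1)k/2^j)$. So $M=\Theta(k)$, and the number of ways to color the
rulers is at least
\[
k^M\prod_j2^{-(j+1)M_j}=k^Me^{-O(k)}.
\]

\emph{The graphs.} Put $r=\lfloor(n-M)/s\rfloor-2$. Take a heap from
Lemma~\ref{lem:many}, and represent its $\ell$-poset inside $(0,7s)$ by the shift
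defining $\Phi$. Call these the \emph{main} intervals. Add the colored rulers.
Then add fewer than $s$ isolated intervals of length $\ell_1$, to make $n$
intervals in all. The intersection graph has interval count at most $k$.

\emph{Recovering the data.} Mark each ruler vertex with the index $j$, with
whether it is opening or closing, and with the integer $\lfloor z\rfloor$. We
claim that the marked graph determines the heap and the colors of the rulers.

Consider the vertices with given $j$ and $\lfloor z\rfloor$. All lengths exceed
$1$, so among these vertices the opening interval at $z$ meets the closing
interval at $z'$ if and only if $z\le z'$. Counting neighbors therefore determines
the point $z$ of every ruler vertex.

Let $[x,y]\subseteq[-3j,7s+3j]$ be any of our intervals outside ruler $j$. The
least $z$ whose closing interval in ruler $j$ meets $[x,y]$ is the least multiple
of $\theta_j$ that is at least $x$. The greatest $z$ whose opening interval meets
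$[x,y]$ is the greatest multiple of $\theta_j$ that is at most $y$. So the graph
confines $y-x$ to a range of width $2\theta_j=2^j/(4k)$.

The main vertices are the unmarked vertices that are not isolated. Ruler $0$
determines their colors. It also determines which of two disjoint main intervals
is on the left, because their left endpoints differ by more than $1$. We thus
recover the $\ell$-poset, and hence the heap.

For $j<J$, the intervals of ruler $j$ lie in $[-3(j+1),7s+3(j+1)]$. Their possible
lengths differ by more than $2^{j+1}/(2k)$. So ruler $j+1$ determines their
colors. This proves the claim.

\emph{Counting.} The number of vertices carrying each mark is fixed in advance.
A given graph can therefore be marked in at most
\[
\binom nM\prod_j\Bigl(\frac M{M_j}\cdot2(7s+6j+3)\Bigr)^{M_j}
=\binom nM e^{O(k)}=e^{o(n)}
\]
ways. Writing $\rho=b_s(k)/(es\,k^{s-1})$, we obtain
\[
g_n^{(k)}\ge\rho^r\,k^{rs+M}\,e^{-o(n)}.
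\]
Here $rs+M=n-O(1)$ and $r=n/s-o(n)$. Also $\rho=O(1)$, since each piece of
$\ZZ^k$ conflicts with only $2k+1$ pieces. The proposition follows.
\end{proof}

\subsection{The growth constants}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For fixed $k$ and each $s$, Proposition~\ref{prop:lower} gives
\[
\liminf_{n\to\infty}\bigl(g_n^{(k)}\bigr)^{1/n}
\ge\bigl(k\,b_s(k)/(es)\bigr)^{1/s}.
\]
So this lower limit is at least $\limsup_s b_s(k)^{1/s}$. On the other hand,
Proposition~\ref{prop:upper} gives
\[
g_n^{(k)}\le p_n^{(k)}\le b_{n+1}(k)\,(en^2/k)^k .
\]
Hence the three limits exist and are equal.

The same proposition bounds $p_n^{(k)}$ in terms of $q_{n+1}(k)$. Together with
\eqref{eq:lagrange}, this shows that $\gamma_k$ is finite and gives the first
inequality in \eqref{eq:gamma}.

For any $\ell$, placing the piece $[-\ell_1,0]$ under a grounded heap and applying
Lemma~\ref{lem:lift} shows that $f_n(\ell)\le b_{n+1}(k)$. The second inequality
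now follows from Example~\ref{ex:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\ic(P)=j$. Choose a representation with $j$ lengths in which
indistinguishable elements have the same interval. Every automorphism of $P$ then
preserves lengths. So the $j!$ ways of numbering the lengths give pairwise
nonisomorphic colored posets. By Proposition~\ref{prop:upper} and
Lemma~\ref{lem:ck}, the number of posets on $n$ elements with interval count
exactly $j$ is at most
\[
\frac1{j!}\,(cj)^n\,(en^2/j)^j\le(cj)^n\,(en/j)^{2j}.
\]
The right-hand side is increasing for $j\le n$. Summing over $j\le k$ proves
\eqref{eq:uniform}.

Now let $k\to\infty$ with $k=o(n)$. Then \eqref{eq:uniform} gives
$g_n^{(k)}\le p_n^{(k)}\le(ck)^ne^{o(n)}$. For each fixed $s\ge2$,
Proposition~\ref{prop:lower} and Lemma~\ref{lem:small} give
\[
\liminf\frac1k\bigl(g_n^{(k)}\bigr)^{1/n}\ge\bigl(w_s/(es)\bigr)^{1/s}.
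\]
By \eqref{eq:w}, the right-hand side comes arbitrarily close to $c$.

Finally, we have shown that $(k\,b_s(k)/(es))^{1/s}\le\gamma_k\le ck$ for all $k$
and $s$. Lemma~\ref{lem:small} and \eqref{eq:w} then give $\gamma_k\sim ck$.
\end{proof}

\section{The interval count of almost all \tpt-free posets}\label{sec:typical}

The bound \eqref{eq:uniform} remains useful when $k$ is proportional to $n$.
Comparing it with the Fishburn numbers gives our last result.

\begin{theorem}\label{thm:typical}
For all sufficiently large $n$, the proportion of \tpt-free posets $P$ on $n$
elements with $\ic(P)\le n/30$ is less than $0.98^n$.
\end{theorem}

\begin{proof}
Put $k=\lfloor n/30\rfloor$. By \eqref{eq:uniform}, \eqref{eq:zagier} and
Stirling's formula,
\[
\limsup_{n\to\infty}\Bigl(\frac{p_n^{(k)}}{p_n}\Bigr)^{1/n}
\le\frac{c}{30}\cdot\frac{e\pi^2}{6}\cdot(30e)^{1/15}=0.977\ldots<0.98.\qedhere
\]
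\end{proof}

Since $\ic(P)\le n$, the interval count of a typical \tpt-free poset has the same
order of magnitude as the largest possible one. Fishburn \cite{Fishburn}
conjectured that the largest possible value is $\lfloor(n+2)/3\rfloor$. Our
methods do not decide that conjecture, and we do not know whether $\ic(P)/n$
converges in probability to a constant.

\end{document}
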